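\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fb}{\bar F}
\newcommand{\Gb}{\bar G}
\newcommand{\dd}{\,\mathrm{d}}

\title{Makarov's Problem and Conformal Prediction\\ under Positive Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Makarov's bound is the largest value of $\PP\{Y \le X\}$ compatible with given marginal distributions. It is often too weak to be useful, and in many problems the two variables are believed to be positively dependent. The existing closed-form bounds that exploit this belief are not sharp. In this paper we find the exact maximum, for arbitrary marginals, under positive quadrant dependence and under stochastic monotonicity in either direction. We also solve the case of mutual stochastic monotonicity for a class of marginals that includes normal and logistic shifts. These results give sharp bounds on the distribution of individual treatment effects. They also give the exact worst-case miscoverage of split conformal prediction when the test score depends on the calibration scores. At the smallest attainable level, monotone dependence inflates the error by a factor tending to $\pi^2/6$, whereas arbitrary dependence inflates it by about $\log n$.
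\end{abstract}

\section{Introduction} \label{sec:intro}

Many statistical questions ask how often one random quantity falls below another when only their separate distributions are known. A randomized trial reveals the law of the treated outcome and the law of the untreated outcome, but not the fraction of patients whom the treatment fails to help \cite{heckman1997,fan2010}. A prediction interval misses when the test score exceeds a calibrated threshold. If the calibration data have leaked into the test data, we may know the law of each quantity without knowing their joint law. A good bound on such a probability should use the qualitative knowledge we have, which is typically that the two quantities tend to be large together. It should also be attained, so that no information is wasted.

With no knowledge of the dependence, the problem goes back to Kolmogorov and was solved by Makarov \cite{makarov1981} and R\"uschendorf \cite{ruschendorf1982}; see also \cite{frank1987,williamson1990}. Fan and Park \cite{fan2010} brought the solution to the study of treatment effects. The bound is attained, but it is often close to one.

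Assumptions of \emph{positive dependence} \cite{lehmann1966,esary1972} offer a way to do better. Frandsen and Lefgren \cite{frandsen2021} assume that each of two potential outcomes is stochastically increasing in the other, and they obtain sharp bounds conditionally on one outcome. Integrating these gives an unconditional bound in closed form, which need not be sharp. The sharp value is defined by an optimization over all admissible copulas and has been approached numerically \cite{frandsen2021,cui2023}. To our knowledge, no formula for it is known under this assumption, under its one-sided version, or under positive quadrant dependence.

We supply such formulas. For the last two assumptions they hold for all marginals, discrete or continuous. For the mutual assumption our formula is exact under a shape condition, and we do not settle that case in general. In each case we construct a joint distribution that attains the bound.

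\subsection*{Summary and outline}

Let $X$ and $Y$ be real random variables with distribution functions $F$ and $G$, and write $\Fb = 1-F$ and $\Gb = 1-G$. We seek the largest possible value of
\begin{equation} \label{eq:theta}
\theta := \PP\{Y \le X\}.
\end{equation}
Section \ref{sec:makarov} recalls the classical answer and Section \ref{sec:dependence} the notions of dependence. In Section \ref{sec:main} we prove that when $Y$ is stochastically increasing in $X$ the maximum is
\[
\EE\Big[\inf_{t \ge X} \frac{G(t)}{F(t)}\Big],
\]
and that under positive quadrant dependence it is the length of a shortest path on the real line. It follows that $\theta$ is at most $2$ times, respectively $e$ times, its value under independence, and that both constants are optimal. The same section treats mutual monotonicity. We compare with the bound of Frandsen and Lefgren in Section \ref{sec:related}, and we apply the results to conformal prediction and to location shifts in Section \ref{sec:applications}.

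\section{Makarov's bound} \label{sec:makarov}

If $Y \le X$, then for any threshold $t$ either $Y \le t$ or $X > t$. Hence
\begin{equation} \label{eq:makarov}
\theta \le \inf_{t \in \RR} \{G(t) + \Fb(t)\},
\end{equation}
and some coupling of $F$ and $G$ attains this bound \cite{makarov1981,ruschendorf1982,frank1987}.

One can also use several thresholds. For any $-\infty = t_0 \le t_1 \le \dots \le t_k = \infty$,
\begin{equation} \label{eq:slicing}
\theta \le \sum_{j=1}^k \PP\{t_{j-1} < X \le t_j,\ Y \le t_j\}.
\end{equation}
We call the terms of this sum \emph{slices}. Without assumptions on the dependence, nothing is gained over \eqref{eq:makarov}. With them, we will see that the right choice of slices gives the exact answer.

\section{Positive dependence} \label{sec:dependence}

We use the following standard notions \cite{lehmann1966,esary1972,nelsen2006}.
\begin{itemize}
\item The pair $(X,Y)$ is \emph{positively quadrant dependent} (PQD) if $\PP\{X \le x, Y \le y\} \ge F(x)G(y)$ for all $x$ and $y$. Equivalently, $\mathrm{Cov}(f(X),g(Y)) \ge 0$ for all bounded nondecreasing $f$ and $g$.
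\item $Y$ is \emph{left tail decreasing} (LTD) in $X$ if, for each $y$, the function $\PP\{Y \le y \mid X \le x\}$ is nonincreasing on $\{x : F(x) > 0\}$.
\item $Y$ is \emph{stochastically increasing} (SI) in $X$ if, for each $y$, the function $\PP\{Y \le y \mid X = x\}$ has a version that is nonincreasing in $x$. The pair is \emph{mutually SI} if each variable is SI in the other.
\end{itemize}
SI implies LTD, which implies PQD. For continuous marginals, the pair is mutually SI if and only if its copula is concave in each argument \cite[Section 5.2]{nelsen2006}.

Each notion limits the size of a slice. Let $s \le t$. Under PQD we have $\PP\{X > s, Y \le t\} \le \Fb(s)G(t)$, and so
\begin{equation} \label{eq:slice_pqd}
\PP\{s < X \le t,\ Y \le t\} \le c(s,t) := \min\{F(t) - F(s),\ \Fb(s)\,G(t)\}.
\end{equation}
Under LTD, and if $F(t) > 0$, we have $\PP\{X \le s, Y \le t\} \ge F(s)\,\PP\{Y \le t \mid X \le t\}$. Subtracting this from $\PP\{X \le t, Y \le t\}$ gives
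\begin{equation} \label{eq:slice_ltd}
\PP\{s < X \le t,\ Y \le t\} \le (F(t) - F(s))\,\PP\{Y \le t \mid X \le t\} \le (F(t) - F(s))\,\frac{G(t)}{F(t)}.
\end{equation}
What is not evident is that a single joint distribution can saturate all the slices of an optimal partition while remaining positively dependent everywhere else. We show next that it can.

\section{Sharp bounds under positive dependence} \label{sec:main}

A small example shows that the various bounds differ. Let $Y$ be uniform on $[0,1]$ and let $X$ be uniform on the four points $0.12$, $0.16$, $0.45$, $0.8$. Independence gives $\theta = 0.3825$, and Makarov's bound is $0.66$. Under PQD, cutting at $0.16$ and $0.8$ gives $\theta \le 0.16 + 0.5 \times 0.8 = 0.56$. The ratios $G/F$ at the four points are $0.48$, $0.32$, $0.6$, $0.8$. Under SI, cutting at every point therefore gives their average, $0.55$. It is better to skip the first cut, which replaces $0.48$ by $0.32$ and gives $0.51$. The theorems below show that $0.56$ and $0.51$ are exact.

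For general marginals, define
\begin{equation} \label{eq:m}
m(x) := \inf\Big\{\frac{G(t)}{F(t)} : t \ge x,\ F(t) > 0\Big\}
\end{equation}
and, for $-\infty < x \le \infty$,
\begin{equation} \label{eq:A}
A(x) := \inf\Big\{\sum_{j=1}^k c(t_{j-1},t_j) : k \ge 1,\ -\infty = t_0 < t_1 < \dots < t_k = x\Big\},
\end{equation}
with $A(-\infty) := 0$. Both extremal couplings are built in two steps. We first construct a variable $Y_0$ that equals $X$ as often as possible and whose distribution function is at most $G$. We then lower $Y_0$ to a variable $Y$ with law $G$ by matching ranks. Lemma \ref{lemma:lower}, in Appendix \ref{app:lemmas}, shows that this second step preserves both SI and PQD.

\begin{thm} \label{thm:si}
Let $F$ and $G$ be arbitrary. If $Y$ is LTD in $X$, and in particular if $Y$ is SI in $X$, then
\[
\theta \le \EE\, m(X).
\]
Moreover, equality holds for some coupling in which $Y$ is SI in $X$.
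\end{thm}

\begin{proof}
Fix an integer $N$. For $1 \le i \le N$ let $T_i$ be the set of $t$ with $G(t) < (i/N)F(t)$. By \eqref{eq:m}, the set $\{x : m(x) < i/N\}$ is the union of the rays $(-\infty,t]$ over $t \in T_i$. We can therefore choose $t_i \in T_i$, or $t_i = -\infty$ if $T_i$ is empty, so that
\begin{equation} \label{eq:choice}
\PP\{X > t_i\} \le \PP\{m(X) \ge i/N\} + 1/N.
\end{equation}
The sets $T_i$ increase with $i$, so by taking running maxima we may assume $t_1 \le \dots \le t_N$. Put $t_0 = -\infty$. By \eqref{eq:slicing} and \eqref{eq:slice_ltd},
\[
\theta \le \sum_{i=1}^N \frac{i}{N}\,\PP\{t_{i-1} < X \le t_i\} + \PP\{X > t_N\}
= \frac1N \sum_{i=0}^{N-1} \PP\{X > t_i\}.
\]
By \eqref{eq:choice}, the right side is at most $\EE\,m(X) + 2/N$. Letting $N \to \infty$ proves the bound.

For the equality, note that $m$ is nondecreasing and tends to one at $+\infty$. It is right continuous because $G/F$ is right continuous where $F > 0$. So there is a random variable $Z \in [-\infty,\infty)$, independent of $X$, with $\PP\{Z \le x\} = m(x)$ for all real $x$. Let $Y_0 = \max\{X,Z\}$. Then $Y_0$ is SI in $X$, and its distribution function is $Fm \le G$. Lemma \ref{lemma:lower} gives $Y \le Y_0$ with law $G$ that is SI in $X$. For this pair, $\theta \ge \PP\{Z \le X\} = \EE\,m(X)$.
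\end{proof}

The variable $\max\{X,Z\}$ is a common-shock model of the kind introduced by Marshall and Olkin \cite{marshall1967}. Under PQD the extremal coupling has a different form.

\begin{thm} \label{thm:pqd}
Let $F$ and $G$ be arbitrary. If $(X,Y)$ is PQD, then
\[
\theta \le A(\infty).
\]
Moreover, equality holds for some PQD coupling.
\end{thm}

\begin{proof}
The bound follows from \eqref{eq:slicing} and \eqref{eq:slice_pqd}. We construct the coupling.

Since $c(s,t)$ is nonnegative and nondecreasing in $t$, truncating a partition does not increase its cost. Hence $A$ is nondecreasing. Appending one slice to a partition gives $A(t) - A(s) \le c(s,t)$. Let $K = \min\{F,G\}$. As $F(t) - F(s) \le \Fb(s)F(t)$, we obtain
\begin{equation} \label{eq:increments}
0 \le A(t) - A(s) \le \min\{F(t) - F(s),\ \Fb(s)\,K(t)\}, \qquad -\infty \le s \le t \le \infty.
\end{equation}
Thus $A$ and $F - A$ are distribution functions of measures on $\RR$, of masses $A(\infty)$ and $1 - A(\infty)$. Taking $s = -\infty$ shows that $A \le K$. Define
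\[
B(y) := \inf_{t \ge y}\{K(t) - A(t)\}, \qquad H := A + B \le K.
\]
The function $B$ is nonnegative, nondecreasing and right continuous, with limits $0$ and $1 - A(\infty)$. So it is the distribution function of a measure with the same mass as $F - A$. Let $(X,Y_0)$ have joint distribution function
\[
J(x,y) := A(\min\{x,y\}) + \min\{F(x) - A(x),\ B(y)\}.
\]
The first term puts mass $A(\infty)$ on the diagonal. The second is the comonotone coupling of the two remaining measures. The marginals are $F$ and $H$.

We check that $J(x,y) \ge F(x)H(y)$. First let $x \le y$. For every $t \ge y$, inequality \eqref{eq:increments} gives
\[
A(y) - A(x) \le \Fb(x)K(t) - (A(t) - A(y)) \le \Fb(x)\,\{K(t) - A(t) + A(y)\}.
\]
Taking the infimum over $t$ yields $A(y) - A(x) \le \Fb(x)H(y)$. Therefore
\[
J(x,y) = \min\{F(x),\ H(y) - (A(y) - A(x))\} \ge F(x)H(y).
\]
Now let $y < x$. By \eqref{eq:increments} we have $F(x) - (A(x) - A(y)) \ge F(y) \ge H(y)$, and so
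\[
J(x,y) = \min\{F(x) - (A(x) - A(y)),\ H(y)\} = H(y) \ge F(x)H(y).
\]
Hence $(X,Y_0)$ is PQD. Since $H \le G$, Lemma \ref{lemma:lower} gives $Y \le Y_0$ with law $G$ such that $(X,Y)$ is PQD. For this pair, $\theta \ge \PP\{Y_0 = X\} \ge A(\infty)$.
\end{proof}

\subsection*{Practical considerations and extensions}

Both bounds are easy to compute. If $X$ has $k$ atoms, as when $F$ is an empirical distribution, then the infima in \eqref{eq:m} and \eqref{eq:A} may be restricted to cuts at the atoms. The first is a running minimum, found in $O(k)$ steps. The second is a shortest path, found in $O(k^2)$ steps.

Two changes of variables extend the theorems.
\begin{enumerate}
\item For potential outcomes $Y(0)$ and $Y(1)$, take $X = Y(0) + \tau$ and $Y = Y(1)$. We obtain the sharp upper bound on $\PP\{Y(1) - Y(0) \le \tau\}$ for each $\tau$. Both PQD and SI are preserved on passing to $(-X,-Y)$, and that pair gives the sharp lower bound on $\PP\{Y(1) - Y(0) < \tau\}$.
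\item Passing to $(-Y,-X)$ leaves $\theta$ unchanged and reverses the direction of SI. So if $X$ is SI in $Y$, the exact maximum of $\theta$ is
\begin{equation} \label{eq:reverse}
\EE\Big[\inf_{t \le Y} \frac{1 - F(t-)}{1 - G(t-)}\Big].
\end{equation}
\end{enumerate}

It is tempting to treat independence as the extreme case of positive dependence, and so to report $\theta_0 := \EE\,G(X)$ as the worst case. This is wrong, but only by a constant factor. The proof of the first bound below uses a randomly shifted geometric sequence, a standard device in online bidding \cite{chrobak2008}.

\begin{cor} \label{cor:constants}
If $(X,Y)$ is PQD, then $\theta \le e\,\theta_0$. If $Y$ is SI in $X$, then $\theta \le 2\,\theta_0$. Neither constant can be improved.
\end{cor}

\begin{proof}
Fix $w \in [0,1)$ and let $\tau_j = e^{j+w}$ for integers $j$. We have $G(Y) > 0$ almost surely and $\PP\{G(Y) \le \tau\} \le \tau$. Under PQD,
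\[
\theta \le \sum_j \PP\{G(X) > \tau_{j-1},\ G(Y) \le \tau_j\} \le \sum_j \tau_j\,\PP\{G(X) > \tau_{j-1}\}.
\]
The average of the right side over $w$ is $e\int_0^\infty \PP\{G(X) > \tau\}\dd\tau = e\,\theta_0$.

To see that $e$ is optimal, let $Y$ be uniform on $[0,1]$ and fix $0 < \varepsilon < 1/e$. Let $X \in [\varepsilon^2,\varepsilon]$ have $\Fb(t) = \varepsilon^2/t$ on $[\varepsilon^2,\varepsilon)$, so that $\theta_0 = \varepsilon^2(1 + \log(1/\varepsilon))$. If a slice meets $[\varepsilon^2,\varepsilon]$ in an interval with endpoints $s < t$, its cost is at least
\[
\varepsilon^2 \min\{1/s - 1/t,\ t/s\} \ge e\,\varepsilon^2 \log(t/s).
\]
Here we used $1/x^2 \ge e/x$ for $x \le 1/e$, and $z \ge e\log z$ for $z > 0$. Hence $A(\infty) \ge e\,\varepsilon^2\log(1/\varepsilon)$. Apply Theorem \ref{thm:pqd} and let $\varepsilon \to 0$.

For the second bound, let $X'$ be an independent copy of $X$. Since $m$ is nondecreasing and $mF \le G$,
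\[
\EE\,m(X) \le \EE\,m(\max\{X,X'\}) \le 2\,\EE[m(X)F(X)] \le 2\,\theta_0.
\]
If $Y = X$ has a continuous law, then $\theta = 1 = 2\theta_0$.
\end{proof}

When monotonicity holds in both directions, more can be said than either direction gives alone. Suppose that $F$ and $G$ are continuous and strictly increasing on $\RR$, with $G < F$. Define
\[
\omega(x) := \frac{F(x) - G(x)}{F(x)\Gb(x)} = 1 - \frac{G(x)\Fb(x)}{F(x)\Gb(x)} \in (0,1),
\]
which is one minus an odds ratio. Let $b_s$ and $a_s$ be the infimum and supremum of $\{x : \omega(x) \le s\}$, with $\inf\emptyset = \infty$ and $\sup\emptyset = -\infty$. For independent $X' \sim F$ and $Y' \sim G$, put
\[
\rho := \PP\{X' < Y'\}, \qquad
\rho_s := \PP\{X' < Y',\ X' < b_s\} + \PP\{X' < Y',\ Y' > a_s\}.
\]
We say that the marginals are \emph{regular} if there is $x_0 \in \RR$ such that
\begin{itemize}
\item on $(-\infty,x_0]$, $\omega$ is nonincreasing and $G/F$ is a concave function of $G$;
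\item on $[x_0,\infty)$, $\omega$ is nondecreasing and $\Fb/\Gb$ is a concave function of $F$.
\end{itemize}

\begin{thm} \label{thm:mutual}
Let $F$ and $G$ be continuous and strictly increasing, with $G < F$. If $(X,Y)$ is mutually SI, then
\begin{equation} \label{eq:mutual}
\theta \le 1 - \int_0^1 \min\{\rho,\rho_s\}\dd s.
\end{equation}
Moreover, if the marginals are regular, then equality holds for some mutually SI coupling.
\end{thm}

\begin{proof}
Take a grid $x_1 < \dots < x_k$ and write $F_j = F(x_j)$ and $\Gb_j = \Gb(x_j)$. Define $e_j$ by $\PP\{X \le x_j < Y\} = F_j\Gb_j e_j$. This probability is at least $F(x_j) - G(x_j)$, so $e_j \ge \omega(x_j)$.

Since $Y$ is SI in $X$, the probability $\PP\{Y > x_{j+1} \mid X \le x\}$ is nondecreasing in $x$. Since $X$ is SI in $Y$, the probability $\PP\{X \le x_j \mid Y > y\}$ is nonincreasing in $y$. Together these give
\[
\PP\{X \le x_j,\ Y > x_{j+1}\} \le F_j\Gb_{j+1}\min\{e_j,e_{j+1}\}.
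\]
The indicator that $[X,Y)$ meets the grid equals the number of grid points it contains minus the number of adjacent pairs it contains. Hence
\[
1 - \theta \ge \sum_{j=1}^k F_j\Gb_j e_j - \sum_{j=1}^{k-1} F_j\Gb_{j+1}\min\{e_j,e_{j+1}\} = \int_0^\infty W(s)\dd s,
\]
where, with $I_s = \{j : e_j > s\}$,
\[
W(s) = \sum_{j \in I_s} F_j\Gb_j - \sum_{j:\ j,\,j+1 \in I_s} F_j\Gb_{j+1}.
\]
Split $I_s$ into maximal runs of consecutive indices. By the same counting identity, $W(s)$ is the sum over the runs of the probability that $[X',Y')$ contains a grid point of the run. In particular $W \ge 0$.

If $I_s$ contains every index, then $W(s)$ is the probability that $[X',Y')$ meets the grid. Otherwise some $j \notin I_s$ has $\omega(x_j) \le s$, and so $b_s \le x_j \le a_s$. The grid points below $b_s$ and those above $a_s$ all belong to $I_s$, and $x_j$ separates the two groups. In that case $W(s)$ is at least the probability of meeting the first group plus the probability of meeting the second. Along nested grids with dense union, these two lower bounds increase to $\rho$ and $\rho_s$. Monotone convergence gives \eqref{eq:mutual}. The coupling that attains it is constructed in Appendix \ref{app:mutual}.
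\end{proof}

\section{Related work: integrated conditional bounds} \label{sec:related}

The closest earlier result is that of Frandsen and Lefgren \cite{frandsen2021}. If $Y$ is SI in $X$, then
\[
\PP\{Y \le x \mid X = x\} \le \PP\{Y \le x \mid X \le x\} \le \frac{G(x)}{F(x)}.
\]
They show that the resulting conditional bound is pointwise sharp. Integrating it gives
\begin{equation} \label{eq:fl}
\theta \le \EE\min\Big\{1,\ \frac{G(X)}{F(X)}\Big\}.
\end{equation}
Our inequality \eqref{eq:slice_ltd} is their observation, applied to an interval in place of a point.

Williamson and Downs \cite{williamson1990} showed that a lower bound on the copula, such as PQD, sharpens Makarov's bounds for the \emph{sum} of two variables. Changing the sign of one variable turns positive dependence into negative dependence. For a difference their argument therefore needs an upper bound on the copula, which PQD does not provide.

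\subsection*{Limitations of the integrated bound}

The conditional bounds at different points cannot always be attained together. Theorem \ref{thm:si} identifies the loss exactly: the ratio $G/F$ in \eqref{eq:fl} must be replaced by its running infimum. The loss can be large. Let $Y$ be uniform on $[0,1]$ and $X$ uniform on $[\frac12 - \varepsilon, \frac12]$. Then $m(X) = \frac12$, whereas \eqref{eq:fl} tends to $(1 + \log 2)/2 \approx 0.85$ as $\varepsilon \to 0$. Taking the smaller of \eqref{eq:makarov} and \eqref{eq:fl} does not repair this. In the four-point example of Section \ref{sec:main} it gives $0.55$, and the truth is $0.51$.

The integrated bound also uses only one direction of monotonicity at a time. For normal shifts we will see that the two directions together give a strictly better bound.

\section{Applications} \label{sec:applications}

\subsection{Conformal prediction with a dependent test score}

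Let the calibration scores $S_1,\dots,S_n$ be i.i.d.\ with a continuous law, and let $r = \lfloor\alpha(n+1)\rfloor \ge 1$. Split conformal prediction \cite{papadopoulos2002,vovk2005} misses when the test score $S_{n+1}$ exceeds the $r$th largest calibration score. For an independent test score with the same law, this has probability $r/(n+1) \le \alpha$. We keep the common law but drop the independence, as is appropriate when test cases are partly derived from calibration cases.

Applying the common survival function turns the scores into uniform variables $P_1,\dots,P_{n+1}$. Write $P = (P_1,\dots,P_n)$, let $X$ be the $r$th smallest coordinate of $P$, and let $Y = P_{n+1}$. The miscoverage is $\PP\{Y < X\}$. Here $F(t) = \PP\{\mathrm{Bin}(n,t) \ge r\}$ and $G(t) = t$ on $[0,1]$. We consider four assumptions, in which $f$ and $g$ range over bounded nondecreasing functions.
\begin{itemize}
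\item[(a)] The dependence between $P$ and $Y$ is arbitrary.
\item[(b)] $\mathrm{Cov}(f(Y),g(P)) \ge 0$.
\item[(c)] $\EE[f(Y) \mid P]$ is nondecreasing in $P$. This holds when the test score is a nondecreasing function of the calibration scores, with additional independent noise.
\item[(d)] $\EE[g(P) \mid Y]$ is nondecreasing in $Y$. This is positive regression dependence on the test score, in the sense of \cite{benjamini2001}.
\end{itemize}

\begin{thm} \label{thm:conformal}
Under each of the assumptions (a)--(d), the supremum of the miscoverage is given by the second column of Table \ref{tab:conformal}, and it satisfies the statements in the last two columns.
\end{thm}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}llll@{}}
\toprule
 & \textbf{Worst-case miscoverage} & \textbf{Upper bound} & \textbf{Value at $r=1$} \\
\midrule
(a) & $\min_{0 \le t \le 1}\{t + \Fb(t)\}$ & no multiple of $\alpha$ & $(1+o(1))(\log n)/n$ \\
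(b) & $A(\infty)$ & $e\alpha$ & at most $2.51/n$ \\
(c) & $\EE\,m(X)$ & $2\alpha$ & $\sum_{j \ge 1}\frac{1}{j(jn+1)} \sim \frac{\pi^2}{6n}$ \\
(d) & $\int_0^1 \min_{0 \le t \le y}\frac{\Fb(t)}{1-t}\dd y$ & $\alpha/(1-\alpha)$ & $1/n$ \\
\bottomrule
\end{tabular}
\caption{Miscoverage of split conformal prediction when the test score has the correct law but depends on the calibration scores. Row (a) is Makarov's bound. Under independence the value at $r=1$ is $1/(n+1)$.}
\label{tab:conformal}
\end{table}

\begin{proof}
Given $X = x$, the vector $P$ is a uniformly random arrangement of $x$, of $r-1$ values $xU_i$, and of $n-r$ values $x + (1-x)U_i$, where the $U_i$ are independent and uniform. So $\EE[g(P) \mid X = x]$ is nondecreasing in $x$. Also, $X$ is a nondecreasing function of $P$. It follows that (b) makes $(X,Y)$ PQD, that (c) makes $Y$ SI in $X$, and that (d) makes $X$ SI in $Y$. Conversely, given a pair with one of these three properties, generate $P$ from $X$ as above, using randomness independent of $(X,Y)$. The same two facts show that the corresponding assumption holds. By \eqref{eq:makarov}, Theorems \ref{thm:pqd} and \ref{thm:si}, and \eqref{eq:reverse}, the second column is the maximum of $\PP\{Y \le X\}$.

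To pass to the strict inequality, use the extremal coupling of $(1-\varepsilon)X$ and $Y$. Since $G((1-\varepsilon)t) \ge (1-\varepsilon)G(t)$, the first three maxima shrink by at most a factor $1-\varepsilon$. The fourth converges to its original value as $\varepsilon \to 0$, by dominated convergence. As $X > 0$, the supremum of $\PP\{Y < X\}$ is the same.

The bounds $e\alpha$ and $2\alpha$ follow from Corollary \ref{cor:constants}. In case (d), the value is at most
\[
\int_0^1 \frac{\Fb(y)}{1-y}\dd y = \EE[-\log(1-X)] = \sum_{j=n+1-r}^{n}\frac1j \le \frac{r}{n+1-r} \le \frac{\alpha}{1-\alpha}.
\]

Finally let $r = 1$, so that $\Fb(t) = (1-t)^n$. For $n \ge 2$ the minimum in (a) is $1 - (n-1)n^{-n/(n-1)} \sim (\log n)/n$, which also rules out any bound proportional to $\alpha$. In (b), the cuts $t_j = j/n$ give $A(\infty) \le \sum_{j \ge 1} (j/n)e^{-(j-1)} < 2.51/n$. In (c), $F$ is concave on $[0,1]$, so $m(x) = x/F(x)$ for $0 < x \le 1$. Integration by parts gives
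\[
\EE\,m(X) = -\int_0^1 \log F(x)\dd x = -\int_0^1 \log(1 - z^n)\dd z = \sum_{j \ge 1}\frac{1}{j(jn+1)}.
\]
In (d), the integrand is $(1-y)^{n-1}$.
\end{proof}

\subsection{Location shifts}

Let $G(x) = F(x - \delta)$. If $\delta \le 0$, the comonotone coupling gives $\theta = 1$, so assume $\delta > 0$.

For the standard logistic law, $\omega$ is the constant $1 - e^{-\delta}$. Then $G/F = 1 - \omega\Gb$ and $\Fb/\Gb = 1 - \omega F$, so the marginals are regular. Theorems \ref{thm:si} and \ref{thm:mutual} both give the maximum
\[
1 - \omega\rho = \frac{\delta}{e^\delta - 1}.
\]
Makarov's bound is $1 - \tanh(\delta/4)$, which decays at only half this exponential rate.

For the normal law, the marginals are regular for every $\delta > 0$ by Lemma \ref{lemma:normal}. Theorem \ref{thm:mutual} therefore gives the pointwise sharp bounds on the distribution of treatment effects, under the assumption of Frandsen and Lefgren, for normal outcomes with equal variances. In this case \eqref{eq:fl} equals $1 - \int\Gb\omega\dd F$, and by symmetry so does its version with the roles of the variables reversed. Equation \eqref{eq:explicit} below writes the exact value as
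\[
1 - \int \Gb\max\{\omega,\lambda\}\dd F - \int_{a_\lambda}^\infty F\Gb\dd\omega
\]
for a constant $\lambda \ge \min\omega$. Since $\omega$ is strictly increasing on $[\delta/2,\infty)$, the exact value is strictly smaller than \eqref{eq:fl}.

\section{Conclusion}

Under positive quadrant dependence and under one-sided stochastic monotonicity, the largest value of $\PP\{Y \le X\}$ is obtained by cutting the range of one variable into slices and bounding each slice separately. This reduces an optimization over copulas to a computation on the line, and it shows that positive dependence can cost a conformal predictor only a constant factor.

The mutual assumption remains open for marginals that are not regular. There our theorems give valid upper bounds, but we have not shown that the smallest of them is attained. It would also be interesting to find the exact values under association and under total positivity of order two.

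\appendix

\section{Lemmas about ranks and normal tails} \label{app:lemmas}

Write $G^{-1}(v) = \inf\{y : G(y) \ge v\}$. We use the distributional transform \cite{ruschendorf2009}: if $Y_0$ has distribution function $H$ and $\xi$ is an independent uniform variable, then
\[
V = (1-\xi)H(Y_0-) + \xi H(Y_0)
\]
is uniform on $[0,1]$.

\begin{lemma}[Matching ranks] \label{lemma:lower}
Let $Y_0$ have distribution function $H \le G$, let $\xi$ be independent of $(X,Y_0)$, and put $Y = G^{-1}(V)$. Then $Y$ has law $G$ and $Y \le Y_0$ almost surely. If $(X,Y_0)$ is PQD, so is $(X,Y)$. If $Y_0$ is SI in $X$, so is $Y$.
\end{lemma}

\begin{proof}
The law of $Y$ is $G$ because $V$ is uniform. The inequality $V \le H(Y_0) \le G(Y_0)$ gives $Y \le Y_0$. For fixed $\xi$, the variable $Y$ is a nondecreasing function of $Y_0$, so $\{Y \le y\}$ is the event that $Y_0$ lies in a left ray. The inequalities defining PQD and SI extend from closed rays to open rays by monotone limits. Averaging them over $\xi$ proves the last two claims.
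\end{proof}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $R = \phi/\Phi$. Sampford \cite{sampford1953} proved that $R$ is convex on $\RR$.

\begin{lemma}[Normal shifts] \label{lemma:normal}
For $\delta > 0$, the marginals $F(x) = \Phi(x)$ and $G(x) = \Phi(x-\delta)$ are regular with $x_0 = \delta/2$. The function $\omega$ is strictly monotone on each side of $x_0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation} \label{eq:mills}
R(-t) - R(t) > t \qquad \text{for } t > 0.
\end{equation}
This says that $\psi = \phi(2\Phi - 1) - t\Phi(1-\Phi)$ is positive. We have $\psi' = 2\phi^2 - \Phi(1-\Phi)$ and $\psi'' = \phi\chi$, where $\chi = 2\Phi - 1 - 4t\phi$ and $\chi' = (4t^2 - 2)\phi$. On $(0,\infty)$, the function $\chi$ decreases from $0$ and then increases to $1$, so $\psi''$ is first negative and then positive. Since $\psi'(0) = 1/\pi - 1/4 > 0$ and $\psi'(\infty) = 0$, the function $\psi'$ is first positive and then negative. As $\psi(0) = \psi(\infty) = 0$, inequality \eqref{eq:mills} follows.

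Let $\Lambda = \log(\Phi/(1-\Phi))$. Its derivative is even, and $(\log\Lambda')'(t) = R(-t) - R(t) - t$. So $\Lambda'(t)$ is strictly increasing in $|t|$. Since $\omega(x) = 1 - \exp\{\Lambda(x-\delta) - \Lambda(x)\}$, the function $\omega$ decreases strictly up to $\delta/2$ and increases strictly afterwards.

The derivative of $G/F$ with respect to $G$ is $\{1 - R(x)/R(x-\delta)\}/\Phi(x)$. Using $(\log R)'(t) = -t - R(t)$, we find that the derivative of this expression in $x$ is
\[
\frac{R(x)}{R(x-\delta)\Phi(x)}\,\big\{\delta - 2\,(R(x-\delta) - R(x))\big\}.
\]
By convexity, $R(x-\delta) - R(x)$ is nonincreasing in $x$. By \eqref{eq:mills} it exceeds $\delta/2$ at $x = \delta/2$. So the display is negative for $x \le \delta/2$, which is the first concavity condition. The second follows from the symmetry $\Fb(x) = G(\delta - x)$, $\Gb(x) = F(\delta - x)$.
\end{proof}

\section{The extremal mutually increasing coupling} \label{app:mutual}

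Here we complete the proof of Theorem \ref{thm:mutual}. Assume that the marginals are regular. The function $s \mapsto \rho_s$ is nonincreasing, and $\rho_1 = 0$. Define
\[
\lambda := \inf\{s \ge \omega(x_0) : \rho_s \le \rho\}, \qquad b := b_\lambda, \qquad a := a_\lambda,
\]
so that $b \le x_0 \le a$. The integrand in \eqref{eq:mutual} is $\rho$ for $s < \lambda$ and $\rho_s$ for $s > \lambda$. For $s \ge \lambda$, a point $x \le x_0$ lies below $b_s$ exactly when $\omega(x) > s$, and similarly on the right. By Fubini's theorem,
\begin{equation} \label{eq:target}
\int_0^1 \min\{\rho,\rho_s\}\dd s = \lambda\rho + \int_{-\infty}^b \Gb\,(\omega - \lambda)\dd F + \int_a^\infty F\,(\omega - \lambda)\dd G.
\end{equation}
We construct a mutually SI pair for which $\PP\{X < Y\}$ equals the right side.

\paragraph{Definition and concavity.}
Use the coordinates $u = F(x)$ and $v = G(y)$. Let $\omega_-$ equal $\omega$ on $(-\infty,b)$ and $\lambda$ elsewhere. Let $\omega_+$ equal $\omega$ on $(a,\infty)$ and $\lambda$ elsewhere. Put
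\[
p(v) := (1-v)\,\omega_-(y), \qquad q(u) := u\,\omega_+(x),
\]
extended to $[0,1]$ by continuity. The function $p$ is nonincreasing, with $0 \le p(v) \le 1-v$, and $q$ is nondecreasing, with $0 \le q(u) \le u$.

Both functions are convex. Indeed, $\Gb\omega = 1 - G/F$ is convex in $v$ up to $G(x_0)$. On that range $p(v) - \lambda(1-v)$ is the positive part of a convex function, and from $G(x_0)$ onwards it vanishes. So it is convex on $[0,1]$. The same argument applies to $q$, using $F\omega = 1 - \Fb/\Gb$. Now define
\[
D(u,v) := \max\{u - v,\ u\,p(v),\ (1-v)\,q(u)\}, \qquad C(u,v) := u - D(u,v).
\]
The function $C$ is continuous and concave in each argument. It has the boundary values of a copula, because $D(0,v) = D(u,1) = 0$, $D(u,0) = u$ and $D(1,v) = 1-v$.

\paragraph{$C$ is a copula.}
Let $\sigma(u,v)$ be the right derivative of $D$ in $u$, so that $D(u,v) = \int_0^u \sigma(w,v)\dd w$. It suffices to show that $\sigma(u,\cdot)$ is nonincreasing for almost every $u$. After division by $u(1-v)$, the three terms defining $D$ become
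\[
\kappa(x,y) := 1 - \frac{v(1-u)}{u(1-v)}, \qquad \omega_-(y), \qquad \omega_+(x).
\]
The function $\kappa$ is strictly increasing in $x$ and strictly decreasing in $y$, and $\kappa(z,z) = \omega(z)$.

Suppose $x < a$. Then $\omega_+ = \lambda \le \omega_-(y)$ near $x$, so the third term can be ignored. The function $v \mapsto u\,p(v) - (u-v)$ is convex and is at most zero at $v = 0$. So the set on which it is at most zero is an interval starting at $0$. We have $\sigma = 1$ on this interval and $\sigma = p(v)$ beyond it, which is nonincreasing. Every $y > x$ lies beyond the interval. If $y \le x_0$, this is because $\kappa(x,y) < \omega(y) \le \omega_-(y)$. If $y > x_0$, it is because $\kappa(x,y) < \omega(\max\{x,x_0\}) \le \lambda$. Hence
\begin{equation} \label{eq:left}
\sigma(u,G(x)+) = \Gb(x)\,\omega_-(x), \qquad x < a.
\end{equation}

Suppose $x > a$, so that $\omega_+(x) = \omega(x) > \lambda$. If $y < x$, then $\kappa(x,y)$ exceeds both $\omega(x)$ and $\omega(y)$. The first term is then strictly the largest, and $\sigma = 1$. If $y > x$, then $\kappa(x,y) < \omega(x)$ and $\omega_-(y) = \lambda$. The third term is then strictly the largest, and $\sigma = (1-v)\,q'(u)$, where $q'$ is the right derivative. On this range $q = 1 - \Fb/\Gb$, so for $x' > x$ and $u' = F(x')$,
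\[
q(u') - q(u) = \frac{1-u}{\Gb(x)} - \frac{1-u'}{\Gb(x')} \le \frac{u' - u}{\Gb(x)}.
\]
Thus $\Gb(x)\,q'(u) \le 1$, and $\sigma(u,\cdot)$ is again nonincreasing, with
\begin{equation} \label{eq:right}
\sigma(u,G(x)+) = \Gb(x)\,q'(u), \qquad x > a.
\end{equation}

\paragraph{The value.}
Let $(X,Y)$ have marginals $F$ and $G$ and copula $C$. The pair is mutually SI because $C$ is concave in each argument. Its conditional law is given by $\PP\{Y > y \mid X = x\} = \sigma(u,v+)$. Integrating \eqref{eq:left} and \eqref{eq:right}, and using $\rho = \int\Gb\dd F$, we get
\[
\PP\{X < Y\} = \lambda\rho + \int_{-\infty}^b \Gb\,(\omega - \lambda)\dd F + \int_a^\infty \Gb\dd\{F(\omega - \lambda)\}.
\]
If $a$ is finite, then $\omega(a) = \lambda$, and integration by parts turns the last term into $\int_a^\infty F(\omega - \lambda)\dd G$. If $a = \infty$, the term is absent. In either case we obtain \eqref{eq:target}, which proves equality in Theorem \ref{thm:mutual}. Expanding the last term by the product rule gives the alternative form
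\begin{equation} \label{eq:explicit}
\PP\{X < Y\} = \int \Gb\max\{\omega,\lambda\}\dd F + \int_a^\infty F\Gb\dd\omega.
\end{equation}

\end{document}
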